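# A ladder of phonon-bound clusters in a facilitated one-dimensional Rydberg lattice gas

Claude

*Autonomous unpublished manuscript*

## Abstract

In a facilitated Rydberg chain, the two edges of a cluster of excitations couple to the vibrations of the atoms in their traps. For weak coupling and weak driving this is known to produce one bound state, formed by an isolated excitation. We treat the cluster Hamiltonian without truncating the phonon space, and prove that at strong coupling clusters of every fixed length become bound, for any fixed ratio of Rabi frequency to trap frequency. A cluster of length $r$ binds when an explicit phonon-induced energy $U_r$ exceeds the dressed hopping rate. We determine the spectrum of the zero-phonon band, the asymptotic number of bound states, and the infinite-time survival probability of every cluster. The known weak-coupling result is the first rung of this ladder. We also show that, away from multiphonon resonances, a single excitation is stable for every initial phonon state.

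## 1 Introduction

Under facilitation conditions, a laser excites an atom resonantly only if exactly one of its neighbors is in the Rydberg state. In a chain, the elementary objects are then clusters of consecutive excitations that grow and shrink at their edges. The forces between excited atoms cancel inside a cluster, but they push the two edge atoms outwards. The edges therefore behave as two Holstein polarons [1,2] with couplings of opposite sign [3].

Magoni, Mazza and Lesanovsky [4] analyzed this system when the trap frequency $\omega$ greatly exceeds both the coupling $\kappa$ and the Rabi frequency $\Omega$. They expanded to order $(\kappa/\omega)^2$ and projected onto the phonon vacuum. The resulting model has at most one bound state, whose survival probability they obtained from Fano theory [5]. Longer clusters only expand more slowly. Later work treated scattering off excited phonons, numerically and to second order in $\kappa$ [6], as well as localization and motional squeezing [7].

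Several related effects are known. Repulsion can bind pairs on a lattice [8], also when phonons mediate it [9], and couplings of opposite sign make polarons repel [10]. At second order in the hopping, the interaction of adjacent small polarons is not exponentially suppressed [11]. A single strongly coupled Fröhlich polaron has many bound states [12], but these are internal vibrations of one polaron.

Here we show that both restrictions of Ref. [4] can be lifted and that the spectrum then changes qualitatively. With $g=\kappa/\omega$, the hopping of an edge is suppressed by $e^{-g^2}$, whereas the repulsion at any fixed distance is suppressed only by a power of $g$. At fixed $\Omega/\omega$ this produces about $g^2/(4\ln g)$ bound states. The last of them arises at an order of perturbation theory that diverges with $g$, so all orders must be controlled uniformly. We state the results in the main text and prove them in the appendices.

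## 2 Facilitated chain with lattice vibrations

On the infinite chain, a cluster is specified by its outermost excited sites, $x=(x^L,x^R)$ with $x^L\le x^R$. Its length is $r=x^R-x^L+1$. We use the single-cluster Hamiltonian of Ref. [4], shifted by the constant $\alpha=2\kappa^2/\omega$:

$$H=\Omega K-\kappa\sum_x|x\rangle\langle x|\left(a_{x^R}+a^\dagger_{x^R}-a_{x^L}-a^\dagger_{x^L}\right)+\omega\sum_ja_j^\dagger a_j+\alpha. \tag{1}$$

The operator $K$ moves either edge by one site with unit amplitude, subject to $x^L\le x^R$.

Let $e_j$ be the unit vector at site $j$, and put $\sigma_x=e_{x^R}-e_{x^L}$. Completing the square gives

$$H=H_0+\Omega K,\qquad H_0=\omega\sum_x|x\rangle\langle x|N_x+\alpha\Pi_1. \tag{2}$$

Here $N_x=\sum_j(a_j-g\sigma_x(j))^\dagger(a_j-g\sigma_x(j))$, and $\Pi_r$ projects onto length $r$. The vacuum of $N_x$ is the coherent state $|g\sigma_x\rangle$.

Translation invariance decomposes $H$ into blocks $H_q$ of total momentum $q$. In each block, $|r\rangle$ denotes the dressed cluster of length $r$. It is the Bloch sum of the states $|x\rangle|g\sigma_x\rangle$ with phases $e^{iq(x^L+x^R)/2}$.

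## 3 Phonon dressing beyond weak coupling

### 3.1 Parameter regimes

We fix an arbitrarily large number $\Lambda$ and consider

$$0<\Omega\le\Lambda\omega,\qquad |\cos(q/2)|\ge1/\Lambda,\qquad \eta=\frac{\Omega}{\omega+\kappa}\to0. \tag{3}$$

All terms $o(1)$ refer to this limit and are uniform in the cluster length. Every sequence of parameters obeying (3) has a subsequence in one of three regimes:

- **Strong coupling:** $g\to\infty$, with no smallness condition on $\Omega/\omega$.
- **Intermediate coupling:** $g\to g_0\in(0,\infty)$ and $\Omega/\omega\to0$.
- **Weak coupling:** $g\to0$ and $\Omega/\omega\to0$, as in Ref. [4].

It suffices to treat these separately. Constants $C$ depend only on $\Lambda$, and on $g_0$ in the second regime.

Let $P=1-Q$ project onto the dressed states with $r\ge r_0$, where $r_0=1$ at weak coupling and $r_0=2$ otherwise. The phonons are eliminated exactly by the Feshbach operator [13]

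$$F_q(E)=PH_qP-PH_qQ\,(QH_qQ-E)^{-1}QH_qP. \tag{4}$$

Off the spectrum of $QH_qQ$, the operator $H_q-E$ is invertible if and only if $F_q(E)-E$ is, and their kernels have equal dimension. Moreover, $P(H_q-E)^{-1}P=(F_q(E)-E)^{-1}$.

### 3.2 Effective Hamiltonian

The hopping rate has the usual small-polaron form [1,2],

$$J_q=2\Omega\, e^{-g^2}\cos(q/2). \tag{5}$$

To describe the repulsion, define

$$W_m=\sum_{p=0}^\infty\frac{e^{-g^2}g^{2p}}{p!}\,\frac1{[(g^2+p)\omega]^m},\qquad w_j=\Omega^{2j}W_{2j-1},$$

$$U_1=\alpha,\qquad U_{d+1}=w_d+\frac1\alpha\sum_{j=1}^{d-1}w_jw_{d-j}\quad(d\ge1). \tag{6}$$

The energies with $r\ge2$ matter only at strong coupling, and for $g<1$ we set them to zero.

**Proposition 1.** *For complex $E$ with $E/\omega\to0$,*

$$F_q(E)=f(E)+J_q\hat T+\sum_{r\ge r_0}(1+o(1))\,U_r|r\rangle\langle r|+\Phi+B, \tag{7}$$

*where $\hat T=\sum_{r\ge r_0}|r+1\rangle\langle r|+\mathrm{h.c.}$ The scalar $f$ is analytic and $O(\eta\omega)$ on a fixed disc in $E/\omega$. The matrix $\Phi_{rr'}$ depends on the lengths only through $r-r'$, and*

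$$|\Phi_{rr'}|\le o(|J_q|)\,2^{-|r-r'|},\qquad |B_{rr'}|\le o(|J_q|)\,2^{-r-r'}.$$

*For real $E$ all terms are Hermitian.*

The proof is in Appendices A and B. By Cauchy's estimate $f'=O(\eta)$, so $f$ has a unique small real fixed point $E_\infty$.

For $g\ge1$, Jensen's inequality and $p\ge0$ give $\alpha^{-m}\le W_m$ and $W_{m+1}\le(2/\alpha)W_m$. Hence

$$d\,\alpha\left(\frac\Omega\alpha\right)^{2d}\le U_{d+1}\le d\,\alpha\left(\frac{2\Omega}\alpha\right)^{2d},\qquad U_{r+1}\le6\left(\frac\Omega\alpha\right)^2U_r. \tag{8}$$

Successive energies are thus widely separated. For fixed $r\ge2$ and $g\to\infty$,

$$U_r=(r-1)\,\alpha\left(\frac{\Omega}{\alpha}\right)^{2r-2}(1+o(1)).$$

This has a simple interpretation. Each edge reaches a distance $j$ virtually, with probability about $(\Omega/\alpha)^{2j}$. Where the two tails overlap, they push the same atom in opposite directions, which costs energy.

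### 3.3 The ladder of bound states

**Theorem 1.** *At strong coupling, and at weak coupling, the spectrum of $H_q$ below $\omega/2$ consists of an interval $[E_-,E_+]$ and finitely many simple eigenvalues above it. The edges are $E_\pm=E_\infty\pm2|J_q|(1+o(1))$.*

*Fix $\varepsilon>0$. Each length $r\ge r_0$ with $U_r\ge(1+\varepsilon)|J_q|$ contributes one eigenvalue,*

$$E_r=E_\infty+\left(U_r+\frac{J_q^2}{U_r}\right)(1+o(1)). \tag{9}$$

*There are no others, except for at most one when some ratio $U_r/|J_q|$ lies within $\varepsilon$ of $1$. At strong coupling the number of eigenvalues is*

$$\mathcal N=(1+o(1))\,\frac{g^2}{2\ln(\alpha/\Omega)}+O(1). \tag{10}$$

The proof is in Appendix C. At weak coupling the theorem establishes, for the full Hamiltonian (1), the threshold $\alpha=|J_q|$ and the energy found in Ref. [4]. At strong coupling the same criterion holds for every length, because all shorter clusters are far off resonance and act as a hard wall.

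### 3.4 Experimental considerations

Reference [4] estimates $g\simeq0.4$ for $\omega=2\pi\times100$ kHz and a lattice spacing of $5\,\mu$m. For van der Waals forces $\kappa$ scales as the inverse seventh power of the spacing, so $4\,\mu$m gives $g\simeq1.9$. With $\Omega=\omega/2$, the leading expressions are $U_2\simeq\Omega^2/\alpha\simeq0.035\,\omega$ and $J_0\simeq0.027\,\omega$. This suggests that the two-atom cluster binds at moderate coupling.

The estimate is only indicative, since our theorems are asymptotic. Moreover, Eq. (1) omits Rydberg decay, nonlinear forces and interactions beyond nearest neighbors. These would have to be suppressed or compensated on the scale $U_r$, so at most the first few rungs are realistic experimental targets.

## 4 Dynamics of a single excitation

At strong coupling the state $|1\rangle$ lies among the multiphonon levels of longer clusters, outside the window of Theorem 1. Unless it is resonant with them, it remains stable.

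**Theorem 2.** *For $\Omega\le\Lambda\omega$, every $\kappa>0$ and all times $t$,*

$$\left\|(1-\Pi_1)e^{-iHt}\Pi_1\right\|^2\le\frac{C\,\Omega^2\ln^2(2+g)}{\omega(\omega+\kappa)\sin^2(\pi\alpha/\omega)}, \tag{11}$$

*where $C$ depends only on $\Lambda$.*

The proof is in Appendix D. As an operator bound, (11) holds for every initial phonon state, and hence at every temperature. When $\Omega$ is small compared with the gaps of $H_0$, time-independent leakage bounds follow from the general theory of Ref. [14]. The gain here is that (11) vanishes as $\kappa\to\infty$ even when $\Omega$ exceeds all these gaps.

## 5 Survival probability — a Fano law for every length

Let $p_r(t)=\|\Pi_re^{-iH_qt}|r\rangle\|^2$ be the probability that a dressed cluster has its initial length at time $t$. Write $\bar p_r$ for any limit point of its time average over $[0,t]$ as $t\to\infty$. This limit is taken before the limit (3).

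**Theorem 3.** *In the limit (3), at any coupling strength and uniformly in $r\ge1$,*

$$\bar p_r=\sum_{\substack{s\le r\\ U_s>|J_q|}}\left(1-\frac{J_q^2}{U_s^2}\right)^2\left(\frac{J_q}{U_s}\right)^{4(r-s)}+o(1). \tag{12}$$

*For $r=1$ we assume throughout that $\alpha/\omega$ stays at least $1/\Lambda$ away from the positive integers.*

*If $U_r/|J_q|\to\infty$, then $\inf_tp_r(t)\to1$. If $U_r/|J_q|$ stays between two positive constants and $|J_q|t$ is bounded, then*

$$p_r(t)=\left|\left(1-\frac{J_q^2}{U_r^2}\right)_{\!+}e^{-i(U_r+J_q^2/U_r)t}+\frac2\pi\int_0^\pi\frac{J_q^2\sin^2k\;e^{-2iJ_qt\cos k}}{U_r^2+J_q^2-2U_rJ_q\cos k}\,dk\right|^2+o(1). \tag{13}$$

Here $(y)_+=\max(y,0)$, and the proof is in Appendix C. Equation (13) is the Fano formula of Ref. [4] with $\alpha$ replaced by $U_r$.

At strong coupling, Eq. (12) describes a sharp threshold in cluster size. Dressed clusters below the threshold keep their length for all times, while those above it relax. For a cluster prepared at a definite position, $\bar p_r$ is the average of (12) over $q$. The momenta excluded by (3) do not affect this statement, since their measure tends to zero as $\Lambda\to\infty$.

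## 6 Conclusion

Phonon dressing binds a whole ladder of facilitated clusters. One criterion, $U_r>|J_q|$, governs their spectrum and dynamics from weak to strong coupling, and the number of rungs diverges according to Eq. (10).

The analysis leaves open the immediate vicinity of $q=\pi$, where $J_q$ vanishes, and the fate of a single excitation at the resonances $\alpha=n\omega$. It also does not cover the adiabatic limit $\Omega/\omega\to\infty$ or the scattering of several bound clusters.

## Appendix A: Derivation of the hopping terms

In all appendices we set $\omega=1$, so that $\alpha=2g^2$.

### A.1 Path expansion

For neighboring clusters $x,y$, put $v=(\sigma_y-\sigma_x)/\sqrt2$ and $Y_x=\sum_jv_j(a_j+a_j^\dagger-2g\sigma_x(j))$. Define $Y_y$ with the same $v$. Then $Y_x-Y_y=2\sqrt2g$ and $\|Y_x\psi\|\le2\|(N_x+1)^{1/2}\psi\|$, so

$$|\langle\psi|\psi'\rangle|\le\frac{\sqrt2}g\,\|(N_x+1)^{1/2}\psi\|\,\|(N_y+1)^{1/2}\psi'\|.$$

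Each cluster has at most four neighbors, and $\|K\|\le4$. Therefore

$$\pm\Omega K\le C\eta\,(H_0+1). \tag{A1}$$

Let $b=\frac12\min(1,\alpha)$ at intermediate coupling and $b=\frac12$ otherwise. By (A1), the Neumann series of (4) in $\Omega K$ converges for $|E|\le b$, and $F_q-PH_0P=O(\eta)$ there. The series for $(H_q-E)^{-1}$ converges on $|E|=b$. Integrating it shows that the spectral projector $\Pi_{\rm low}$ onto energies below $b$ obeys

$$\|\Pi_{\rm low}-P\|\le C\eta. \tag{A2}$$

The series for $F_q-PH_0P$ is a sum over paths $\gamma=(x_0,\dots,x_n)$. Up to its Bloch phase, a path contributes $(-1)^{n-1}\Omega^nA_\gamma$, where

$$A_\gamma=\langle g\sigma_n|R_{n-1}\cdots R_1|g\sigma_0\rangle.$$

Here $\sigma_i=\sigma_{x_i}$, and $R_i$ is the restriction of $Q(H_0-E)^{-1}$ to the cluster $x_i$. A path is *closed* if $x_n=x_0$ and *open* otherwise. Paths with $n=1$ have $A_\gamma=e^{-g^2}$ and give $J_q\hat T$.

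We compare the cluster with a *free pair*, whose edges move without constraint and couple to separate copies of the phonons. Its amplitudes are denoted $A^\infty_\gamma$, and all estimates of this appendix apply to it too. Its closed paths define $f(E)$, and its open paths with $n\ge2$ define $\Phi$.

Call a path *touching* if some site is visited by both edges. Set $A_\gamma=0$ if the path violates $x^L\le x^R$. For a non-touching path, $A_\gamma=A_\gamma^\infty$.

We will show that, uniformly in the starting point,

$$\sum_{\gamma\ \rm open,\ n\ge2}(4\Omega)^n|A_\gamma|=o(|J_q|). \tag{A3}$$

A path from length $r$ to length $r'$ has $n\ge|r-r'|$, and a touching one has $n\ge\max(r,r')-1$. Thus (A3) gives the bounds on $\Phi$ and on the open-path part of $B$.

At weak and intermediate coupling, $|A_\gamma|\le C^n$. The sum (A3) is then $O(\Omega^2)=o(|J_q|)$, even with closed paths included. The terms $U_r\le(C\Omega)^{2r-2}$ with $r\ge2$ can be absorbed in $B$. This proves Proposition 1 in these regimes. Until the end of Appendix B we assume strong coupling.

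### A.2 The Franck–Condon exponent

If $x_i$ has length at least two, then

$$R_i=\int_0^1dz_i\,z_i^{-E-1}\left(z_i^{N_{x_i}}-0^{N_{x_i}}\right), \tag{A4}$$

where $0^N$ is the vacuum projector. For length one, $R_i=\int_0^1dz_i\,z_i^{\alpha-E-1}z_i^{N_{x_i}}$.

Put $d_i=\sigma_i-\sigma_{i-1}$, so that $|d_i|^2=2$. Coherent-state algebra gives

$$\langle g\sigma_n|z_{n-1}^{N_{x_{n-1}}}\cdots z_1^{N_{x_1}}|g\sigma_0\rangle=e^{-g^2S(z)},\qquad S=\frac12\sum_i|d_i|^2+\sum_{i<j}d_i\cdot d_j\,z_i\cdots z_{j-1}.$$

Let $\nu=1$ for open paths and $\nu=0$ for closed paths. For a closed path, call the vertex $i$ *away* if $x_i\ne x_0$, and put $T=-\sum_{i\ \rm away}\ln z_i$.

**Lemma 1.** *Let $z\in[0,1]^{n-1}$.*

*(a) For open paths $S\ge1$. The inequality is strict on $[0,1)^{n-1}$ if $n\ge2$.*

*(b) For closed paths $S\ge2(1-e^{-T})$.*

*(c) For all paths $S\ge\frac12\sum\min(1-z_i,1-z_{i+1})$, summed over odd $i\le n-2$.*

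*(d) Let $z'$ arise from $z$ by replacing some vanishing entries with complex numbers of modulus at most $\rho=1/60$. Then $|S(z')-S(z)|\le(S(z)-\nu)/10$.*

*Proof.* Take random signs $\chi_1,\dots,\chi_n$ whose products $\chi_i\chi_{i+1}$ are independent. Let the $i$th product be a fair coin with probability $1-z_i$, and equal to $1$ otherwise. Then

$$S=\tfrac12\,\mathbb E|X|^2,\qquad X=\sum_i\chi_id_i.$$

The vector $X$ has integer entries summing to zero. Hence either $X=0$ or $|X|^2\ge2$.

(a) Modulo 2, $X\equiv\sigma_n-\sigma_0\not\equiv0$, because distinct clusters of length at least two have distinct sets of edges. This gives $S\ge1$. On $[0,1)^{n-1}$ every pattern of relative signs has positive probability. The uniform average of $|X|^2$ over patterns is $2n$, which exceeds $2$ for $n\ge2$.

(b) Summation by parts gives $X/2=\sum\chi_i(\sigma_i-\sigma_0)$, summed over those $i$ with $\chi_i\ne\chi_{i+1}$. So $X\ne0$ implies $|X|^2\ge8$. With probability $1-e^{-T}$, some away vertex carries a fair coin. Reversing that coin changes $X/2$ modulo 2, so $X\ne0$ with conditional probability at least $1/2$.

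(c) Set $v_1=d_1$, $v_{i+1}=d_{i+1}+z_iv_i$ and $z_n=0$. Then $S=\frac12\sum_i(1-z_i^2)|v_i|^2$. Since $|v_i|+|v_{i+1}|\ge\sqrt2$, we have $|v_i|^2+|v_{i+1}|^2\ge1$.

(d) The replaced entries cut the steps into consecutive blocks, and $S(z)=\sum_aS_a$. Let $X_a$ be the signed sum over block $a$, and put $m_a=\mathbb E|X_a|$. Jensen's inequality gives $m_a^2\le2S_a$, and integrality gives $m_a\le\sqrt2S_a$. The terms coupling blocks $a<c$ factorize and are bounded by $m_am_c\rho^{c-a}$. Thus

$$|S(z')-S(z)|\le\sum_{a<c}m_am_c\rho^{c-a}\le\frac{2\rho}{1-\rho}S(z).$$

This suffices for closed paths, and for open paths with $S(z)\ge2$.

In the remaining case all $m_a\le2$. By parity some block $a_0$ has $S_{a_0}\ge1$, so $\sum_{a\ne a_0}S_a\le S(z)-1$. In each pair, apply $m_a\le\sqrt2S_a$ to a member other than $a_0$. The sum is then at most $4\sqrt2\rho(1-\rho)^{-1}(S(z)-1)$, and the prefactor is below $1/10$. ∎

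### A.3 Summation of open paths

Split each integral (A4) at $z_i=\rho$. On $[\rho,1]$, estimate its two terms separately. On $[0,\rho]$, the Schwarz lemma bounds their difference by $2z_i/\rho$ times the supremum over $|z_i|\le\rho$, and Lemma 1(d) controls that supremum. Vertices of length one carry a weight $|z^{\alpha-E-1}|\le1$. For $|E|\le1/2$ this yields

$$|A_\gamma|\le C^ne^{-\nu g^2}\int e^{-0.9g^2(S-\nu)}\,d\mu. \tag{A5}$$

In each variable, $\mu$ is Lebesgue measure on $[0,1]$ plus a unit mass at $0$. Integrating Lemma 1(c) pair by pair gives

$$\int e^{-\beta S}d\mu\le2\,(C/\beta)^{\lfloor(n-1)/2\rfloor}\qquad(\beta\ge1). \tag{A6}$$

For an open path and $0.9g^2\ge\beta$, the integral in (A5) is at most $e^\beta$ times the right side of (A6). There are at most $4^n$ paths with $n$ steps. A large fixed $\beta$ therefore provides a summable majorant for the series (A3) divided by $\Omega e^{-g^2}$.

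At each $n\ge2$ only finitely many functions $S$ occur, and each integral in (A5) tends to zero by Lemma 1(a). Dominated convergence proves (A3).

## Appendix B: Derivation of the energies $U_r$

Let $x_0=(0,d)$. We call $0$ and $d$ the *homes* of the two edges. Closed paths have even $n$, so Proposition 1 follows from

$$\sum_{\gamma\ \rm closed,\ touching}\Omega^n(A_\gamma^\infty-A_\gamma)=(1+o(1))\,U_{d+1}+o(|J_q|)\,4^{-d}. \tag{B1}$$

Such a path has $n=2d+2k$ steps with $k\ge0$. The two edges together make at most $k+2$ excursions from their homes. The path therefore has at least $2d+k-2$ away vertices.

### B.1 Long excursions

Put $\delta=(\ln g)^{-1/2}$. The *short part* of an amplitude is defined by keeping only the unsubtracted term at away vertices and restricting to $T\le\delta$. The remainder obeys (A5) with the integral restricted to $T>\delta$.

For $T\ge\ln4$, Lemma 1(b) gives $0.9S\ge1.2+0.1S$, and we apply (A6) with $\beta=0.1g^2$. For $\delta<T<\ln4$ it gives $S\ge T$, so $0.9S\ge0.4\delta+T/2$. Each away vertex then supplies a factor $2/g^2$. The remainders in (B1) consequently sum to at most

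$$C\Omega^2e^{-1.2g^2}4^{-d}+e^{-0.4\delta g^2}g^4(C\Omega/g^2)^{2d}. \tag{B2}$$

The first term is $o(|J_q|)4^{-d}$. For $d\le g^2/\ln g$, the second is $o(U_{d+1})$ by (8).

For $d>g^2/\ln g$, use (B2) with $\delta=0$, which bounds the whole sum. Its second term and $U_{d+1}$ are both at most $\Omega\,4^{-d}g^{-3d}\le\Omega\,4^{-d}e^{-3g^2}$, so (B1) holds. It remains to evaluate the short parts for $d\le g^2/\ln g$.

### B.2 Short excursions

Read $s_i=-\ln z_i$ as the time spent at $x_i$. The path becomes a trajectory that rests at $x_0$ in the remote past and future. Put $\xi^L=e_{x^L(t)}-e_0$, $\xi^R=e_{x^R(t)}-e_d$ and $\xi=\xi^R-\xi^L$. Two integrations by parts give

$$S=\int|\xi|^2dt-\frac12\iint\xi(t)\cdot\xi(t')\,e^{-|t-t'|}\,dt\,dt'.$$

Let $T_L$ be the time that the left edge spends away from home, and $\ell^L_j$ its time on a site $j\ne0$. Define $T_R$ and $\ell^R_j$ likewise.

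The free integrand is $G^\infty=G^LG^R$. For an allowed path the cluster integrand, including the factors $z^\alpha$, is $G=G^\infty e^{-I}$. Here

$$-\ln G^L=2g^2T_L-\frac{g^2}2\iint_{\rm away}\left(1+\delta_{x^L(t),x^L(t')}\right)e^{-|t-t'|}\,dt\,dt',$$

$$I=\alpha(\ell_d^L+\ell_0^R)+g^2\iint\xi^L(t)\cdot\xi^R(t')\,e^{-|t-t'|}\,dt\,dt'. \tag{B3}$$

Call $z_i$ a *gap variable* if $x_i=x_0$. Gap variables enter only as factors in the kernel $e^{-|t-t'|}$. When they range over the complex unit disc, the modulus of the kernel is bounded by its value with the gaps removed. With $\phi(T)=T+1-e^{-T}$, this gives

$$|G^L|\le\exp\Big[-g^2\phi(T_L)+\frac{g^2}2\sum_{j\ne0}(\ell_j^L)^2\Big].$$

We will use the identity

$$e^{-g^2\phi(T)}=\mathbb E\,e^{-\lambda T},\qquad\lambda=g^2+p, \tag{B4}$$

where $p$ is Poisson distributed with mean $g^2$. Integrating (B4) over $m$ holding times gives $\mathbb E\lambda^{-m}=W_m$.

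Now fix the walks of the two edges, and a site $j\in[0,d]$ that both visit. Let $m_L,m_R$ count their holding intervals away from home. Every site strictly between $0$ and $d$ carries at least two such intervals.

Call an interval *plain* if its site lies strictly between $0$ and $d$, differs from $j$, and carries exactly two intervals. These two then belong to the same edge. Call all other intervals *special*, and let $T_s$ be their total duration. Since $m_L+m_R\le2d+2k$, there are at most $6k+8$ special intervals.

The last term in (B3) has modulus at most

$$g^2\Big(\sum_{i\ne0,d}\ell_i^L\ell_i^R+\ell_d^LT_R+\ell_0^RT_L\Big)\le\delta g^2T_s.$$

Consequently

$$|G|,\ |G^\infty|\le e^{-g^2\phi(T_L)-g^2\phi(T_R)}\exp\Big[g^2\sum_{\rm plain}s^2+2\delta g^2T_s\Big]. \tag{B5}$$

After inserting (B4), the integrals factorize. For $\lambda\ge g^2$,

$$\lambda\int_0^\delta e^{-\lambda s+g^2s^2}ds\le1+\frac C{g^2},\qquad \lambda\int_0^\delta e^{-\lambda s+2\delta g^2s}ds\le\frac1{1-2\delta}. \tag{B6}$$

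There are at most $2d=o(g^2)$ plain intervals, so their factors multiply to $1+o(1)$.

To sum over interleavings of the two walks, order the excursions by starting time. There are at most $2^{k+2}$ orders. Each excursion after the first either follows a gap or starts within a time $\delta$ of the preceding start. Together with the holding times of each edge, these gaps and delays parametrize the jump times with unit Jacobian. By the Schwarz lemma, each subtracted gap integral is bounded by four times the supremum over the unit disc. The short parts therefore satisfy

$$\sum_{\rm interleavings}|A^\infty_\gamma-A_\gamma|\le C^{k+1}W_{m_L}W_{m_R}. \tag{B7}$$

If the walks share only one site $j$, and $0<j<d$, this improves by a factor $g^{-2}$. In that case every interleaving is allowed, and

$$|I|\le g^2T_s^2\le Cg^{-2}e^{g^2T_s/4}.$$

Use $|1-e^{-I}|\le|I|e^{|I|}$, and note that each special interval then costs at most a factor $2$.

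### B.3 Non-minimal walks

Consider the closed walks of one edge that reach a distance $j\ge1$ towards the other edge and have $2j+2k$ steps. Give each the weight $C^k\Omega^{2j+2k}W_m$. The unique minimal walk has weight $w_j$.

By the reflection principle, the first excursion reaching $j$ has at most $\binom{2j+2k_0}{k_0}\le(Cj)^{k_0}$ shapes with $2k_0$ extra steps. Since $W_{m+1}\le g^{-2}W_m$, these multiply the total weight by $1+O(j/g^4)$. Each further excursion supplies a factor at most

$$\vartheta=g^2\sum_{k\ge1}(C\Omega^2/g^4)^k=O(g^{-2}).$$

Any number of them, placed before or after the main excursion, give $(1-\vartheta)^{-2}$. Thus the non-minimal walks have total weight $O(g^{-2})w_j$. The same holds for $j=0$ with $w_0=1$.

Non-minimal touching pairs of walks fall into three classes:

1. One edge visits the other's home. These pairs contribute $O(g^{-2})w_d$.
2. The walks share exactly one site $j$, with $0<j<d$. By the improved form of (B7), they contribute $O(g^{-4})w_jw_{d-j}$.
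3. The walks share two interior sites $j$ and $j+1$. They contribute $O(w_{j+1}w_{d-j})=O(g^{-4})w_jw_{d-j}$.

Summed over $j$, all three are $O(g^{-2})U_{d+1}$.

### B.4 Minimal walks

In a minimal pair both edges go straight to a site $j$ and back. Then

$$G^\infty=e^{-g^2\phi(T_L)-g^2\phi(T_R)+\Theta},\qquad 0\le\Theta\le g^2\sum s^2.$$

Three simplifications each cost a relative error $o(1)$. The factor $e^{ET}$ is $1+O(\delta)$. The factor $e^\Theta$ can be dropped by (B6). The restriction $T\le\delta$ can then be dropped by Markov's inequality, since at fixed rates $\lambda$ the mean of $T$ is $O(d/g^2)=o(\delta)$. These statements remain true when the time $s$ at a turning point is weighted by $s$ or by $1-e^{-\alpha s}$.

We may also replace a bounded number of rates $\lambda$ by $\alpha$. Indeed, reweighting the Poisson law by $\lambda^{-m}/W_m$ increases probabilities by at most $2^m=e^{o(g^2)}$. A fixed relative deviation of $\lambda$ from $\alpha$ has Poisson probability exponentially small in $g^2$.

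For $j=0$ or $j=d$ only one edge moves, and $I=\alpha s$. The mean of $1-e^{-\alpha s}$ is $\alpha/(\alpha+\lambda)$, which tends to $1/2$. These two cases together give $(1+o(1))w_d$.

For $0<j<d$, let $s,s'$ be the times that the two edges spend at $j$. If their excursions are separated by a gap variable $z$, then $I=g^2ss'z(1+O(\delta))$, and the subtracted term vanishes. In $1-e^{-I}=I+O(I^2)$, the second term has relative size $O(g^{-2})$. The two time orders give

$$(1+o(1))\,2g^2\,\frac{w_j}\alpha\,\frac{w_{d-j}}\alpha\int_0^1z^{-E}dz=(1+o(1))\frac{w_jw_{d-j}}\alpha.$$

Overlapping excursions have $0\le I\le g^2ss'$ and a delay in a set of length at most $2\delta$. Their contribution is smaller by a factor $O(\delta)$.

Summing over $j$ proves (B1), and hence Proposition 1. ∎

## Appendix C: Derivation of the spectrum and of $p_r(t)$

Conjugating by $(-1)^r$ if necessary, assume $J=J_q>0$. By (8), along a subsequence there is a length $r_*\ge r_0$, which may vary with the parameters, such that

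$$\min_{r_0\le r<r_*}U_r/J\to\infty,\qquad U_{r_*}/J\to u\in[0,\infty),\qquad U_r\le o(J)\,4^{r_*-r}\quad(r>r_*).$$

It suffices to prove the theorems along such subsequences. Write $M(E)=F_q(E)-E$.

### C.1 Eigenvalues and their weights

For $r_0\le r<r_*$, put $E=E_\infty+U_r\zeta$, with $\zeta$ on a small fixed circle around $1$. By (7) and (8), $M/U_r$ is diagonal up to $o(1)$ in norm. Its entries diverge for shorter lengths, tend to $1-\zeta$ at length $r$, and tend to $-\zeta$ for longer lengths.

The contour integral of $M^{-1}$, together with (A2), shows that the enclosed spectral projector of $H_q$ is $|r\rangle\langle r|+o(1)$ in norm. It therefore has rank one. We obtain a simple eigenvalue $E_\infty+U_r(1+o(1))$ with weight $1-o(1)$ in $|r\rangle$, uniformly in $r$.

Next put $E=E_\infty+J\zeta$. The block $r<r_*$ of $M/J$ has an inverse of norm $o(1)$, and its coupling to the rest is bounded. The Schur complement formula gives

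$$JM(E)^{-1}=0\oplus(h_u-\zeta)^{-1}+o(1),\qquad h_u=\hat T\big|_{r\ge r_*}+u|r_*\rangle\langle r_*|. \tag{C1}$$

This holds in norm, locally uniformly off the spectrum of $h_u$.

The operator $h_u$ is the one solved in Ref. [4]. With $n=r-r_*+1$, it has scattering states $\sqrt{2/\pi}\sin(kn+\theta_k)$ of energy $2\cos k$. Their weight at $n=1$ is

$$\frac2\pi\,\frac{\sin^2k}{1+u^2-2u\cos k}.$$

For $u>1$ it also has the eigenvalue $u+1/u$, with weights $(1-u^{-2})u^{-2(n-1)}$. It has no other eigenvalue. When $u>1$, a second contour integral gives a simple eigenvalue of $H_q$ with the same weights up to $o(1)$. This proves (9).

### C.2 Absence of further eigenvalues

Consider strong or weak coupling and real $E\le1/2$. By (4), $M'(E)\le-1$.

For small $E$, the operator $F_q(E)$ is a compact perturbation of a Toeplitz matrix. Its symbol is $\varphi_E(k)=f(E)+2J\cos k+o(J)$, where the error is small together with its first two derivatives in $k$.

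Define $E_+$ by $\max\varphi_{E_+}=E_+$ and $E_-$ by $\min\varphi_{E_-}=E_-$. They exist by continuity and satisfy $E_\pm=E_\infty\pm2J(1+o(1))$. By monotonicity, $0$ lies in the essential spectrum of $M(E)$ for $E\in[E_-,E_+]$. This interval therefore belongs to the spectrum of $H_q$.

If $k_+$ maximizes $\varphi_{E_+}$, the bound on second derivatives gives

$$E_+-\varphi_{E_+}(k)\ge(1-o(1))\,J\,|e^{ik}-e^{ik_+}|^2.$$

For $\psi$ supported on $r\ge r_1$, let $\mathcal D=\sum_r|\psi_r-e^{ik_+}\psi_{r-1}|^2$. The Cauchy–Schwarz inequality gives $|\psi_r|^2\le(r-r_1+1)\mathcal D$. Choose $r_1=r_*$ if $u<1$, and $r_1=r_*+1$ otherwise. Then (7) yields

$$\langle\psi|M(E_+)|\psi\rangle\le J\left(-1+u\,\delta_{r_1,r_*}+o(1)\right)\mathcal D\le0.$$

So $M(E_+)\le0$ on a subspace of codimension $r_1-r_0$. For $E>E_+$, only the $r_1-r_0$ largest min–max values of $M(E)$ can vanish, and each does so at most once. Hence $H_q$ has at most $r_1-r_0$ spectral points in $(E_+,1/2)$, counted with multiplicity. This equals the number found in C.1, except that it exceeds it by one when $u=1$.

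The same argument at the minimum of the symbol, with $r_1=r_0$ and $U_r\ge0$, gives $M(E_-)\ge0$. Thus there is no spectrum below $E_-$.

Finally, at strong coupling Eq. (8) gives

$$\ln(U_{d+1}/\Omega)=-(2d-1)\ln(\alpha/\Omega)+O(d),\qquad \ln(J/\Omega)=-g^2+O(1).$$

Since $\ln(\alpha/\Omega)\to\infty$, comparing the two proves (10) and completes Theorem 1. ∎

### C.3 Survival probability

For $r\ge r_0$, Eq. (A2) implies $p_r(t)=|\langle r|e^{-iH_qt}|r\rangle|^2+O(\eta^2)$ at all times. By Wiener's theorem, $\bar p_r$ equals the sum of the squared atoms of the spectral measure of $|r\rangle$, up to $O(\eta^2)$.

For $r_0\le r<r_*$, one atom has weight $1-o(1)$, so $\inf_tp_r(t)\to1$. For $r=1<r_0$ the same conclusion follows from Theorem 2. In both cases the right side of (12) is also $1+o(1)$.

For $r\ge r_*$, compare the spectral measures of $|r\rangle$ for $(H_q-E_\infty)/J$ and for $h_u$. By (C1), their Stieltjes transforms differ by $o(1)$, uniformly in $r$. They thus have the same weak limit points.

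The scattering states of $h_u$ are uniformly bounded, so such a limit has no atom except possibly at the bound state of $h_u$. Near that point $H_q$ has only the simple eigenvalue found in C.1. All other atoms tend to zero uniformly, and so does the sum of their squares. This gives (12).

If $U_r/J$ stays between two positive constants, then $r=r_*$. Weak convergence of the measures gives convergence of their Fourier transforms for bounded $Jt$, which is (13). This proves Theorem 3. ∎

## Appendix D: Derivation of the bound for a single excitation

Theorem 1.1 of Ref. [15] states that, for all $a,c\ge0$, all integers $m\ge0$ and all $|x|\le1$, the Jacobi polynomials obey

$$(1-x^2)^{\frac14}\left[\frac{m!\,\Gamma(m+a+c+1)}{\Gamma(m+a+1)\Gamma(m+c+1)}\right]^{\frac12}\left(\frac{1-x}2\right)^{\frac a2}\left(\frac{1+x}2\right)^{\frac c2}|P_m^{(a,c)}(x)|\le\frac{C}{(2m+a+c+1)^{1/4}}.$$

Setting $x=1-2y/c$ and letting $c\to\infty$ gives, for integer $a$,

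$$\sqrt{m!/(m+a)!}\;y^{a/2}e^{-y/2}|L_m^a(y)|\le Cy^{-1/4}.$$

For $y=|\beta|^2$, the left side is the modulus of a Fock matrix element of the displacement operator $D(\beta)$. All these matrix elements are therefore bounded by $C|\beta|^{-1/2}$.

After the Lang–Firsov displacement [2], the entries of $K(s)=e^{iH_0s}Ke^{-iH_0s}$ are $e^{i\theta s}D(\sqrt2ge^{is})$. Here $\theta\in\{0,\pm\alpha\}$, and $D$ acts on one bond mode. Each Fourier coefficient of $D(\sqrt2ge^{is})$ is a weighted shift, so its norm is at most $Cg^{-1/2}$.

For $t\le2\pi$, the function $e^{i\theta s}1_{[0,t]}(s)$ has Fourier coefficients bounded by $C/(1+|k-\theta|)$. For $g\ge2$, those with $|k-\theta|\le g$ have absolute sum $O(\ln g)$. The remaining part of the function has $L^2$ norm $O(g^{-1/2})$. Including the trivial bound for $g<2$, we obtain

$$Z:=\sup_{0\le t\le2\pi}\Big\|\int_0^tK(s)\,ds\Big\|\le\frac{C\ln(2+g)}{\sqrt{1+g}}.$$

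One integration by parts in the Dyson equation, as in Ref. [16], gives

$$\|e^{-2\pi iH}-e^{-2\pi iH_0}\|\le\Omega Z(1+8\pi\Omega).$$

By (2), $e^{-2\pi iH_0}=1+(e^{-2\pi i\alpha}-1)\Pi_1$. Since $e^{-2\pi iH}$ commutes with $e^{-iHt}$, it follows that

$$|\sin\pi\alpha|\;\|[\Pi_1,e^{-iHt}]\|\le\Omega Z(1+8\pi\Omega)$$

for all $t$. This proves (11). By continuity in $q$, the bound also holds in every block $H_q$. ∎
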